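\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Cv}{\mathbb C_v}
\newcommand{\KK}{\mathbb K}
\newcommand{\Fb}{\overline F}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Exceptional isogenies and $S$-integrality for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given two non-isogenous Drinfeld $\F_q[\theta]$-modules of rank two, we prove that for every $N$ of large degree they become $N$-isogenous at some place outside a prescribed finite set $S$. We also prove that only finitely many Drinfeld singular moduli, and only finitely many members of an isogeny class, are $S$-integral relative to a given point. This settles a question of Baker--Pazuki--P\'erez-Pi\~na on $S$-units, for every $q$.
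\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a prime power, $A=\F_q[\theta]$ and $F=\F_q(\theta)$. Let $K$ be a finite extension of $F$ and let $S$ be a finite set of places of $K$. By a Drinfeld module over $K$ we mean a Drinfeld $A$-module of rank two,
\[\phi_\theta=\theta+g\tau+\Delta\tau^2,\qquad j(\phi)=g^{q+1}/\Delta .\]
Isogenies and endomorphisms are always taken over an algebraic closure. For monic $N\in A$, the modular polynomial $\Phi_N\in A[X,Y]$ of \cite{Bae} vanishes at the pairs of invariants linked by an isogeny with kernel $A/N$.

Our first result concerns the places at which two given modules acquire such an isogeny.

\begin{theorem}\label{isog}
Let $\phi$ and $\psi$ be non-isogenous Drinfeld modules over $K$. For all but finitely many monic $N\in A$, there is a place $v\notin S$, of good reduction for both modules, such that
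\[\Phi_N(j(\phi),j(\psi))\equiv 0\pmod v .\]
In particular, $\phi$ and $\psi$ have isogenous reductions at infinitely many places.
\end{theorem}

Let $\alpha\in K$. Call $j\in\Fb$ \emph{$S$-integral relative to $\alpha$} if $|j-\alpha|_u\geq 1$ at every place $u$ of $K(j)$ not above $S$. This holds, for instance, when $j-\alpha$ is an $S$-unit. A \emph{singular modulus} is the invariant of a Drinfeld module with complex multiplication (CM).

\begin{theorem}\label{integral}
For every $\alpha\in K$, each of the following sets has only finitely many elements that are $S$-integral relative to $\alpha$:
\begin{enumerate}
\item the set of all singular moduli;
\item the set of invariants of the modules isogenous to a given Drinfeld module over $K$.
\end{enumerate}
In particular, only finitely many singular moduli are $S$-units.
\end{theorem}

\subsection{Prior work and applications}
Charles \cite{Cha} proved that two elliptic curves over a number field have isogenous reductions at infinitely many places. His method, like its extension to K3 surfaces in \cite{SSTT}, controls local intersection numbers for most special divisors but not for each one. Whether a non-special point meets all but finitely many special divisors outside $S$ is the $S$-integrality question \cite[Question 1.5]{Jia}, modelled on \cite{BIR}. Jiang and Shankar \cite{JS} answered it for generically ordinary curves in GSpin Shimura varieties modulo $p$ and divisors of index prime to $p$. Theorems \ref{isog} and \ref{integral}(1) answer its Drinfeld counterpart for Hecke correspondences and CM points. We know of no earlier proof even of the last sentence of Theorem \ref{isog}.

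For elliptic curves, Habegger \cite{Hab} proved that only finitely many singular moduli are units, and Schmid \cite{Sch} treated units in an isogeny class. Herrero, Menares and Rivera-Letelier \cite{HMR} proved that $j-\alpha$ is an $S$-unit for only finitely many singular moduli $j$ when $\alpha$ is itself singular. For Drinfeld modules, the case of units is due to Angl\`es, Armana, Bosser and Pazuki \cite{AABP}; see also \cite{Ran}. Baker, Pazuki and P\'erez-Pi\~na \cite{BPP} extended it to the set of primes of even degree, and they state the case of an arbitrary finite set $S$ as an open question. That question is the case $\alpha=0$ of Theorem \ref{integral}(1).

Since $\alpha$ need not be singular, we also get information on the endomorphism rings of the reductions of a fixed module.

\begin{corollary}\label{cor}
Let $\psi$ be a Drinfeld module over $K$.
\begin{enumerate}
\item If $q$ is even, then $\psi$ has infinitely many supersingular places.
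\item Suppose that $\psi$ has only finitely many supersingular places. Then every imaginary quadratic extension of $F$ is the endomorphism algebra of infinitely many reductions of $\psi$. Moreover, all but finitely many maximal imaginary quadratic orders occur as endomorphism rings of reductions of $\psi$.
\end{enumerate}
\end{corollary}

Modules as in (2) were found by Poonen \cite{Poo}. One example is $\psi_\theta=\theta(1-\tau)^2$ with $q$ odd. For such modules, (2) gives the infinitude in the Lang--Trotter problem for every Frobenius field.

\subsection{Strategy of the proof}
We compare global and local intersection numbers, as in \cite{Cha,Hab}. A Hecke or CM divisor of complexity $n$ has height $\gg n$ per point. It therefore suffices to show that a fixed place contributes $o(n)$ per point to its intersection with $\alpha$. Since this must hold for each divisor, we have to exclude that a single point lies extremely close to $\alpha$. Liouville's inequality only bounds $-\log|j-\alpha|_v$ by a quantity as large as the global intersection number, which is exponential in $n$. We prove a bound polynomial in $n$.

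To do so, we attach to each point near $\alpha$ a solution of one fixed Frobenius difference equation. The distance to $\alpha$ is then measured by a linear form in the values of finitely many entire functions. We bound this form from below by making the criterion of Anderson, Brownawell and Papanikolas \cite{ABP} quantitative. A change of variable allows the same argument at infinite places and at finite places, of good or bad reduction. This step is specific to function fields, and we claim nothing for elliptic curves.

The remaining points near $\alpha$ are counted as integral points on a quadric. They lie on few parallel hyperplanes, which gives a power saving.

\subsection{Organization of the paper}
In \S2 we state three estimates and deduce the results above from them. The global estimate is proved in \S3 and the measure of linear independence in \S4. In \S5 we bound the contribution of one point, and in \S6 we count the points close to $\alpha$.

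\section{Special divisors on the $j$-line: some reductions}

\subsection{Background results}
Logarithms are in base $q$. We write $|N|=q^{\deg N}$ for $N\in A$. The absolute values of $F$ are normalized by $|\theta|_\infty=q$ and $|\fp|_\fp=|\fp|^{-1}$. For a place $v$ of $K$ above a place $w$ of $F$, let $|\cdot|_v$ extend $|\cdot|_w$, and choose a further extension to $\Fb$. Let $\Cv$ be the completion of $\Fb$ and put $\mu_v=[K_v:F_w]/[K:F]$. Let $h$ be the absolute logarithmic height on $\Fb$.

Let $J$ be a finite multiset in $\Fb\setminus\{\alpha\}$ that is stable under $\Aut(\Fb/K)$. Put
\[I_v(J)=\sum_{j\in J}\log^+|j-\alpha|_v^{-1}.\]
Since $h(\beta)=h(1/\beta)$, we have
\begin{equation}\label{product}
\sum_v\mu_vI_v(J)=\sum_{j\in J}h(j-\alpha)\geq\sum_{j\in J}h(j)-\#J\cdot h(\alpha).
\end{equation}

Fix a Drinfeld module $\phi$ over $K$. Let $T_N$ be the multiset of the invariants $j(\phi/G)$, where $G\subset\phi[N]$ runs over the submodules isomorphic to $A/N$. Its cardinality is
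\[e(N)=|N|\prod_{\fp\mid N}(1+|\fp|^{-1}),\]
and $\Phi_N(j(\phi),Y)=\prod_{j\in T_N}(Y-j)$. Every module isogenous to $\phi$ occurs in some $T_N$.

Let $E/F$ be an imaginary quadratic extension, possibly inseparable. Let $\fo=A+\ff\mathcal O_E$ be an order, and let $Z_\fo$ be the set of singular moduli with endomorphism ring $\fo$. We use the following standard facts; see \cite{Hay,Gek,Pap} and \cite[\S2]{AABP}.
\begin{enumerate}
\item[(CM1)] The set $Z_\fo$ is a single orbit under $\Aut(\Fb/F)$, of cardinality
\[\#\Pic(\fo)\geq\frac{\#\Pic(\mathcal O_E)}{q+1}\,|\ff|\prod_{\fp\mid\ff}(1-|\fp|^{-1}).\]
\item[(CM2)] Its elements are integral over $A$. They lie in the ring class field of $\fo$, which is unramified over $E$ at the finite primes not dividing $\ff$.
\item[(CM3)] At a place above a prime $\fp$, the order $\fo$ embeds in the endomorphism ring of the reduction. The reduction is supersingular if and only if $\fp$ does not split in $E$. There are at most $|\fp|$ supersingular invariants in characteristic $\fp$.
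\end{enumerate}

A discrete $A$-lattice in a finite-dimensional ultrametric normed $F_\infty$-space has an orthogonal basis, formed by vectors that realize its successive minima. Choose $x_\fo\in\fo\setminus A$ with $|x_\fo|_\infty$ minimal, and define $n(\fo)$ by $|x_\fo|_\infty^2=q^{n(\fo)}$. Then $1,x_\fo$ is an orthogonal basis of $\fo$. The minimal polynomial $\chi_\fo\in A[T]$ of $x_\fo$ therefore satisfies
\begin{equation}\label{reduced}
|\chi_\fo(c)|_\infty\geq q^{n(\fo)}\qquad\text{for all }c\in F_\infty .
\end{equation}
Its coefficients and its discriminant have degree at most $n(\fo)$. In particular, only finitely many orders have a given value of $n(\fo)$.

We treat the two kinds of divisors together, with the notation
\[(Z,n,\kappa)=\begin{cases}(T_N,\ \deg N,\ 1)&\text{in the \emph{Hecke case}},\\ (Z_\fo,\ n(\fo),\ 1/2)&\text{in the \emph{CM case}}.\end{cases}\]
Constants may depend on $K$, $\phi$, $\alpha$ and the place under consideration, but never on $N$ or $\fo$.

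\subsection{Main estimates}

\begin{proposition}\label{global}
There is $c>0$ such that the following holds as $n\to\infty$. Let $J$ be one of:
\begin{enumerate}
\item the multiset $T_N$;
\item an $\Aut(\Fb/K)$-orbit in $T_N$, if $\phi$ has no CM;
\item an $\Aut(\Fb/K)$-orbit in $Z_\fo$.
\end{enumerate}
Then $\#J\geq q^{\kappa n-o(n)}$ and $\sum_{j\in J}h(j)\geq cn\,\#J$.
\end{proposition}

The next two estimates hold at every place $v$ of $K$, in both cases.

\begin{proposition}\label{single}
There is $C>0$ such that every $j\in Z$ with $j\neq\alpha$ satisfies
\[-\log|j-\alpha|_v\leq C(1+n)^C.\]
\end{proposition}

\begin{proposition}\label{count}
For every $\eta\in(0,1)$ there is $\delta>0$ such that, counting multiplicities,
\[\#\{j\in Z:\ 0<|j-\alpha|_v\leq q^{-\eta n}\}=O_\eta\bigl(q^{(\kappa-\delta)n}\bigr).\]
\end{proposition}

\subsection{Proof of Theorems \ref{isog} and \ref{integral}}
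Let $J$ be as in Proposition \ref{global}, with $\alpha\notin J$. The local terms are non-negative, so estimates for the whole divisor $Z$ apply to its part $J$, as for the divisors with level structure in \cite[\S\S5--6]{MT}. Propositions \ref{single} and \ref{count} give
\[I_v(J)\leq\eta n\,\#J+O_\eta\bigl((1+n)^Cq^{(\kappa-\delta)n}\bigr).\]
Since $\eta$ is arbitrary and $\#J\geq q^{\kappa n-o(n)}$, we get $I_v(J)=o(n\,\#J)$ for each fixed $v$. By \eqref{product},
\begin{equation}\label{outside}
\sum_{v\notin S}\mu_vI_v(J)\geq\frac c2\,n\,\#J>0
\end{equation}
for all large $n$.

Applied to orbits, \eqref{outside} proves Theorem \ref{integral}(1), and also (2) when $\phi$ has no CM. When $\phi$ has CM, (2) follows from (1).

For Theorem \ref{isog}, add to $S$ the infinite places and the places of bad reduction, and take $\alpha=j(\psi)$ and $J=T_N$. Outside $S$, all factors of $\prod_{j\in T_N}(\alpha-j)$ are integral. By \eqref{outside}, one of them has absolute value less than $1$ at some $v\notin S$. \qed

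\subsection{Proof of Corollary \ref{cor}}
Let $S$ be any finite set containing the infinite places and the places of bad reduction, and take $\alpha=j(\psi)$. By Theorem \ref{integral}(1), for all but finitely many orders $\fo$, the module $\psi$ has the same reduction as a module with CM by $\fo$ at some place outside $S$.

If $q$ is even, choose $\fo$ in $E=F(\sqrt\theta)$. No prime splits in $E$, so the place is supersingular by (CM3). As $S$ is arbitrary, this proves (1).

For (2), let $S$ also contain the supersingular places. The reduction is then ordinary, so its endomorphism ring is an imaginary quadratic order containing $\fo$. Both assertions follow. \qed

\medskip
We check the example $\psi_\theta=\theta(1-\tau)^2$ over $F$, with $q$ odd. At a prime $\fp\neq\theta$, the Frobenius $\tau^{\deg\fp}$ acts unipotently on $\psi[\theta]=\ker(1-\tau)^2$. Its trace is thus congruent to $2$ modulo $\theta$. At a supersingular prime the trace is divisible by $\fp$ and has degree at most $\frac12\deg\fp$, so it is zero. Hence $\fp$ is ordinary.

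\section{Global estimate}

Sharper height formulas for the full Hecke image are given in \cite{Hsia,BPR}, and lower bounds for the heights of singular moduli in \cite{AABP}. We include short proofs of the statements we need.

\subsection{Hecke divisors}
Fix an infinite place $v$.

\begin{lemma}\label{cusp}
Let $\Lambda\subset\Cv$ be a lattice of rank two whose successive minima have ratio $B\geq q^2$. Then $\log|j(\Lambda)|_v\geq B/q^2$.
\end{lemma}

\begin{proof}
After scaling, take an orthogonal basis with $|\omega_1|=1$ and $|\omega_2|=B$. Put $x_i=\exp_\Lambda(\omega_i/\theta)$. The product expansion of $\exp_\Lambda$ gives
\[|x_2/x_1|=B\prod_{0<|\omega|<B/q}\frac{B}{q|\omega|},\]
where $\omega$ runs over $\Lambda$. Hence $\log|x_2/x_1|\geq\#\{\omega\in A\omega_1:|\omega|\leq B/q^2\}\geq B/q^2$. The roots of $\theta X+gX^q+\Delta X^{q^2}$ form the space $\F_qx_1+\F_qx_2$, and its Newton polygon gives $|j(\Lambda)|=q^q|x_2/x_1|^{q^2-q}$.
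\end{proof}

\begin{proof}[Proof of Proposition \ref{global}, cases (1) and (2)]
In case (1), put $M=1$. In case (2), we use the theorem of Pink and R\"utsche \cite{PR}: the Galois group of $K$ has open image in $\mathrm{GL}_2(\widehat A)$, acting on the torsion of $\phi$. Choose $M$ such that the image contains the principal congruence subgroup of level $M$.

Let $M'=\gcd(M,N)$. Divide the submodules $G$ into $e(M')$ classes of equal size according to $G[M']$. In case (2), each class lies in one Galois orbit, and $G\mapsto j(\phi/G)$ is injective because $\phi$ has no CM. In both cases $J$ therefore contains the image of a class, and $\#J\gg e(N)$. Since $\sum_Jh(j)\geq\mu_v\sum_J\log^+|j|_v$ and $\#J\leq e(N)$, it suffices to prove that
\begin{equation}\label{class}
\sum_{G}\log^+|j(\phi/G)|_v\gg n\,e(N),
\end{equation}
where $G$ runs over any one class.

Let $\Lambda$ uniformize $\phi$. Up to homothety, the quotients $\phi/G$ in a class correspond to the sublattices $\Lambda'$ with
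\[\Lambda/\Lambda'\simeq A/N,\qquad\Lambda'+M'\Lambda=Ay_0+M'\Lambda .\]
Here $y_0$ is a primitive vector, which we may take from a fixed finite set.

Let $r$ be a monic divisor of $N$ prime to $M$, with $|r|\leq|N|^{1/8}$. Let $y\equiv y_0\pmod{M\Lambda}$ be primitive, with $|y|\leq|N|^{1/8}$, and complete it to a basis $y,y'$ of $\Lambda$. For $s\in A/r$ prime to $\gcd(r,N/r)$, the lattice
\[\Lambda'=A\,ry+A\bigl((N/r)y'+sy\bigr)\]
belongs to the class. Let $\rho(r)\leq|r|$ be the number of such $s$.

The product of the minima of $\Lambda'$ is $|N|$ times that of $\Lambda$. So for large $n$ the shortest nonzero vectors of $\Lambda'$ are the elements of $\F_q^\times ry$. Thus each $\Lambda'$ is obtained at most $q-1$ times, and the ratio of its minima is $\gg|N|/|ry|^2$. By Lemma \ref{cusp}, the left side of \eqref{class} is
\[\gg|N|\sum_r\frac{\rho(r)}{|r|^2}\sum_y\frac1{|y|^2}.\]
Without the bound on $|r|$, the first sum equals $\prod_{\fp\mid N,\,\fp\nmid M}(1+|\fp|^{-1})$, as one checks on prime powers. The omitted terms contribute $o(1)$ by the divisor bound. By M\"obius inversion, the number of primitive $y\equiv y_0$ with $|y|\leq q^i$ is asymptotic to a positive multiple of $q^{2i}$. The second sum is therefore $\gg n$, which proves \eqref{class}.
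\end{proof}

\subsection{CM divisors}

\begin{proof}[Proof of Proposition \ref{global}, case (3)]
We have $n=n(\mathcal O_E)+2\deg\ff$. If $E\neq\F_{q^2}(\theta)$, then Riemann--Roch and the orthogonal basis of $\mathcal O_E$ show that $E$ has genus $g_E=\lceil n(\mathcal O_E)/2\rceil-1$. By \cite{LMD}, its class number is at least
\[\frac{q^{g_E-1}(q-1)^2}{(q+1)(g_E+1)}.\]
So (CM1) gives $d:=\#Z_\fo\geq q^{n/2-o(n)}$ in all cases, and $\#J\geq d/[K:F]$.

The elements of $Z_\fo$ have a common height $h_\fo$. Let $\mathcal D=\prod(j-j')$, the product being over ordered pairs of distinct elements of $Z_\fo$. It lies in the perfect closure of $F$, it is integral over $A$, and $\log|\mathcal D|_\infty\leq2d^2h_\fo$.

Let $\fp\nmid\ff$ be a prime that does not split in $E$, with $|\fp|\leq d/2$. By (CM3), at least $d^2/|\fp|-d\geq d^2/(2|\fp|)$ pairs have equal reductions at a fixed place above $\fp$. By (CM2), the ramification index over $F$ is at most $2$, so each such pair has $|j-j'|_\fp\leq|\fp|^{-1/2}$. The product formula for $\mathcal D$ now gives
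\[h_\fo\geq\frac18\sum_\fp\frac{\deg\fp}{|\fp|},\]
summed over these primes.

For large $n$ and each odd $i\in[n/8,n/4]$, there are at least $q^i/(3i)$ such primes of degree $i$. If $E/F$ is separable and geometric, this follows from Weil's bound, since $g_E=O(n)$ and $\ff$ has $O(n)$ prime factors. In the other two cases no prime of odd degree splits. Hence $h_\fo\gg n$.
\end{proof}

\section{A measure of linear independence}

From now on, fix any place $v$ of $K$, above a place $w$ of $F$, and write $|\cdot|=|\cdot|_v$ on $\Cv$. For $f=\sum c_iz^i\in\Cv[[z]]$ and $k\in\mathbb Z$, put
\[f^{(k)}=\sum c_i^{q^k}z^i,\qquad\|f\|_r=\sup_i|c_i|r^i.\]
Then $\|f^{(1)}\|_{r^q}=\|f\|_r^q$. Vectors and matrices carry the maximum norm.

The proof below follows the construction of \cite[\S3]{ABP}, with an approximate relation in place of an exact one.

\begin{proposition}\label{measure}
Let $\xi\in\Fb$ with $|\xi|>1$. Let $\Psi$ be a column of $\ell$ entire functions such that
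\[\Psi^{(-1)}=B\Psi,\qquad B\in\Mat_\ell(\Fb[z]),\qquad\det B=c(z-\xi)^e,\]
with $c\neq0$ and $e\geq0$. Let $K'/F$ be finite. There is $C>0$ such that every row $\rho\in K'^{\,\ell}$ with $\rho\Psi(\xi)\neq0$ satisfies
\[-\log|\rho\Psi(\xi)|\leq CH^C,\]
where $H$ is $1$ plus the sum of the heights of the entries of $\rho$.
\end{proposition}

\begin{proof}
\emph{Reductions.} The entries of $\Psi$ generate a free $\Fb[z]$-module. After a change of basis in $\mathrm{GL}_\ell(\Fb[z])$, the first entries form a basis of this module and the others vanish. The matrix $B$ is then block triangular, and its first block satisfies the hypothesis. Enlarging $K'$, we may thus assume that the entries of $\Psi$ are linearly independent over $\Fb[z]$ and that $\xi$ and $B$ are defined over $K'$. We may also assume that $\sigma=\rho\Psi(\xi)$ has $|\sigma|\leq1$.

Consider $\xi$, the entries of $\rho$, the coefficients of $B$, and all their $q^i$-th roots. Let $\mathcal P_D$ be the $\F_q$-span of the monomials of degree at most $D$ in these numbers. Taking a $q$-th root does not increase $\max(1,|y|_u)$ at any place $u$. The product formula in the perfect closure of $K'$ therefore gives
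\begin{equation}\label{liouville}
\bigl|\log|y|\bigr|=O(DH)\qquad\text{for }0\neq y\in\mathcal P_D .
\end{equation}

Put $\xi_i=\xi^{q^{-i}}$ and $B_i=B^{(1-i)}\cdots B^{(-1)}B$, with $B_0=1$. Then $\Psi^{(-i)}=B_i\Psi$, and $\det B_i$ can vanish only at $\xi_0,\dots,\xi_{i-1}$. Hence the rows $\rho_i=\rho^{(-i)}B_i(\xi_i)$ are nonzero. Their entries lie in $\mathcal P_{O(1+i)}$, and
\[\rho_i\Psi(\xi_i)=\sigma^{q^{-i}}.\]

\emph{The auxiliary function.} Let $k\geq1$. We look for a row $P$ of $\ell$ polynomials of degree at most $(\ell-1)k$, and for scalars $c_i$, such that
\[P(\xi_i)=c_i\rho_i\qquad(0\leq i<\ell k).\]
This is a system of $\ell^2k$ linear equations in $\ell^2k+\ell$ unknowns. By Cramer's rule it has a nonzero solution with all coordinates in $\mathcal P_{O(k^2)}$. Since the $\rho_i$ are nonzero, $P\neq0$. So $\cE=P\Psi$ is a nonzero entire function, and
\begin{equation}\label{values}
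\log|\cE(\xi_i)|\leq O(k^2H)+q^{-\ell k}\log|\sigma|\qquad(0\leq i<\ell k).
\end{equation}

\emph{Lower bound.} The $\ell+1$ rows $P^{(-i)}B_i$, $0\leq i\leq\ell$, are linearly dependent. By Cramer's rule again,
\[\sum_{i=0}^{\ell}a_i\cE^{(-i)}=0\]
for polynomials $a_i$, not all zero, with coefficients in $\mathcal P_{O(k^2)}$. Two nonzero terms of this sum must have the same norm $\|\cdot\|_1$. This norm is multiplicative and $\|\cE^{(-i)}\|_1=\|\cE\|_1^{q^{-i}}$, so \eqref{liouville} gives
\begin{equation}\label{lower}
\log\|\cE\|_1\geq-O(k^2H).
\end{equation}

\emph{Upper bound.} Put $f(R)=\log^+\|\Psi\|_{q^R}$. From $\Psi=B^{(1)}\Psi^{(1)}$ we get $f(R)\leq O(R)+qf(R/q)$ for $R\geq1$. Hence $f(R)\leq C_1R\log R$ for $R\geq q$.

Divide $\cE$ by $\Pi=\prod_{i<\ell k}(z-\xi_i)$, writing $\cE=\Pi G+L$ with $\deg L<\ell k$. If $q^R\geq|\xi|$, Weierstrass division gives $\|G\|_{q^R}\leq q^{-\ell kR}\|\cE\|_{q^R}$. Also $\|\Pi\|_1\leq|\xi|^2$. Therefore
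\[\log\|\Pi G\|_1\leq O(k^2H)-kR+C_1R\log R .\]
Take $R=q^{k/(2C_1)}$ and $k=\lceil C_2\log(qH)\rceil$. The right side becomes $O(k^2H)-kR/2$. If the constant $C_2$ is large enough, this is smaller than the bound in \eqref{lower}, and so $\|\cE\|_1=\|L\|_1$.

The numbers $|\xi_i|$ are distinct and greater than $1$. Lagrange interpolation thus gives $\|L\|_1\leq\max_i|\cE(\xi_i)|$. Comparing \eqref{values} with \eqref{lower}, we find
\[-\log|\sigma|=O(q^{\ell k}k^2H),\]
which is polynomial in $H$.
\end{proof}

\section{Local estimates: a single point}

\subsection{Matrices of isogenies}
For $a\in\Fb$, let $\phi^a_\theta=\theta+a\tau+\tau^2$, which has invariant $a^{q+1}$. Its $t$-motive \cite{And} is $\Fb\{\tau\}$, on which $t$ acts by right multiplication by $\phi^a_\theta$. It is free over $\Fb[t]$ with basis $1,\tau$. Left multiplication by $\tau$ has the matrix
\[\Theta_a=\begin{pmatrix}0&1\\t-\theta&-a\end{pmatrix}.\]
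The image of $\Theta_a(\theta)$ is spanned by the column $e_a=(1,-a)^{\mathsf T}$. Twists act on coefficients and fix $t$.

Let $u:\phi^a\to\phi^{b'}$ be an isogeny of degree $n$ in $\tau$. Define $U\in\Mat_2(\Fb[t])$ by $(u,\tau u)^{\mathsf T}=U(1,\tau)^{\mathsf T}$ in the motive of $\phi^a$. Then
\begin{equation}\label{U}
U^{(1)}\Theta_a=\Theta_{b'}U,\qquad\deg U\leq m:=\lceil n/2\rceil .
\end{equation}
In particular $\det U$ is fixed by the twist, so it lies in $\F_q[t]$. The cokernel of right multiplication by $u$ is $\mathrm{Hom}_{\F_q}(\ker u,\Fb)$. So $\det U\in\F_q^\times N(t)$ if $\ker u\simeq A/N$.

\subsection{A period map}
Put
\[(\mathcal R,z)=\begin{cases}(\F_q[t],\ t)&\text{if }w=\infty,\\(\F_q[t,1/\fp(t)],\ t+1/\fp(t))&\text{if }w=\fp.\end{cases}\]
In both cases $\mathcal R$ is finite and free over $\F_q[z]$, and $\xi=z(\theta)$ satisfies $|\xi|>1$.

For $r\geq1$, let $\mathcal R_r$ be the tensor product over $\F_q[z]$ of $\mathcal R$ with the ring of series in $\Cv[[z]]$ that converge for $|z|\leq r$. A basis of $\mathcal R$ over $\F_q[z]$ extends the norm $\|\cdot\|_r$ to $\mathcal R_r$. We have $\mathcal R_r\subset\mathcal R_1\subset\KK$, where $\KK$ is the completion of $\Cv(t)$ for the Gauss norm $\|\cdot\|$, which restricts to $\|\cdot\|_1$. The residue field of $\KK$ is $\overline\F_q(t)$. Since $\|f^{(1)}\|=\|f\|^q$, the subfield fixed by the twist is $\F_q(t)$.

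Let $r_0=|\xi|^{1/q}$. The element $t-\theta$ divides $1-z/\xi$ in $\Fb\otimes\mathcal R$, so every $\Theta_a$ is invertible over $\mathcal R_{r_0}$. The twist maps $\mathcal R_{r_0}$ to $\mathcal R_{|\xi|}$, where we may evaluate at $t=\theta$. This defines a ring homomorphism
\[\iota:\Mat_2(\mathcal R_{r_0})\to\Mat_2(\Cv),\qquad\iota(X)=X^{(1)}(\theta),\]
with $|\iota(X)|=O(\|X\|_{r_0}^q)$.

Fix $b$ with $b^{q+1}=\alpha$. The next lemma is the usual construction of a period map by iterating Frobenius (Dwork's trick); compare \cite{Har}.

\begin{lemma}\label{transport}
There is $\epsilon_0>0$ such that for $|b'-b|\leq\epsilon_0$ there are matrices $Y(b')\in\mathrm{SL}_2(\mathcal R_{r_0})$ satisfying
\[Y(b')^{(1)}\Theta_{b'}=\Theta_bY(b'),\quad Y(b)=1,\quad\|Y(b')-Y(b'')\|_{r_0}=O(|b'-b''|).\]
Moreover, $\iota(Y(b'))e_{b'}$ is a unit multiple of $e_{\pi(b')}$, where $\pi(b)=b$ and
\[|\pi(b')-\pi(b'')|=|b'-b''|.\]
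\end{lemma}

\begin{proof}
Writing $Y=1+Y_1$, the equation becomes
\[Y_1=\Theta_b^{-1}(\Theta_{b'}-\Theta_b)+\Theta_b^{-1}Y_1^{(1)}\Theta_{b'}.\]
The twist is additive and $\|Y_1^{(1)}\|_{r_0}\leq\|Y_1\|_{r_0}^q$. So for $b'$ close to $b$, the right side is a contraction of a small ball around $0$, and it is Lipschitz in $b'$. Its fixed point has the required properties. The element $\det Y-1$ is fixed by the twist and has norm less than $1$, so it is zero.

We have $\iota(Y(b'))-\iota(Y(b''))=O(|b'-b''|^q)$, which is negligible compared with $|b'-b''|$. A M\"obius transformation close to the identity is an isometry near $b$. The last assertion follows after shrinking $\epsilon_0$.
\end{proof}

\subsection{The space of solutions}
In the Hecke case, choose $a$ with $a^{q+1}=j(\phi)$. In the CM case, put $a=b$. Let $V\subset\Mat_2(\KK)$ be the $\F_q(t)$-span of the solutions $X\in\Mat_2(\mathcal R_{r_0})$ of
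\begin{equation}\label{frob}
X^{(1)}\Theta_a=\Theta_bX.
\end{equation}
Solutions that are independent over $\F_q(t)$ remain independent over $\KK$, as one sees by twisting a relation of minimal length. So $s=\dim V\leq4$. Fix a basis $X_1,\dots,X_s$ of $V$ in $\Mat_2(\mathcal R_{r_0})$.

We regard $V$ as an $F$-vector space, with $\theta$ acting as $t$. The determinant is fixed by the twist on $V$, so it defines a quadratic form $Q:V\to F$. The map $\iota$ extends $F$-linearly to $V$. Define
\[\lambda:V\to\Cv,\qquad\lambda(X)=(b,1)\,\iota(X)\,e_a .\]
Thus $\lambda(X)=0$ exactly when $\iota(X)e_a\in\Cv e_b$.

Let $j\in Z$ with $j\neq\alpha$. Let $b'$ be a $(q+1)$-th root of $j$ closest to $b$, and put $\epsilon=|b'-b|$. Then
\begin{equation}\label{eps}
0<\epsilon^{q+1}\leq|j-\alpha|.
\end{equation}
Suppose that $\epsilon\leq\epsilon_0$, and let $Y=Y(b')$. We attach to $j$ an element $X\in V$ as follows.
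\begin{itemize}
\item In the Hecke case, let $U$ be the matrix of an isogeny $\phi^a\to\phi^{b'}$ with the given kernel $G$, and put $X=YU$. Then $Q(X)\in\F_q^\times N$.
\item In the CM case, let $U$ be the matrix of the endomorphism $x_\fo$ of $\phi^{b'}$, and put $X=YUY^{-1}$. It is a root of $\chi_\fo$, with coefficients read in $\F_q[t]$. A scalar solution of \eqref{frob} lies in $\F_q(t)$, so $X$ is not scalar. Hence $\chi_\fo$ is its characteristic polynomial.
\end{itemize}

Put $\vartheta=\max(1,|\theta|)$.

\begin{lemma}\label{coords}
After shrinking $\epsilon_0$, there is a fixed nonzero $D\in\F_q[t]$ such that every such $X$ can be written as
\[X=D^{-1}\sum_ix_iX_i,\qquad x_i\in\F_q[t],\quad\deg x_i\leq m+O(1).\]
In particular, $|\iota(X)|=O(\vartheta^m)$.
\end{lemma}

\begin{proof}
Write $X=\sum f_iX_i$ with $f_i\in\F_q(t)$. Since $\|f_i\|\leq1$, we have $\|X\|=O(1)$. As $\|Y-1\|=O(\epsilon)$, it follows that $\|U\|=\|X\|$ and $\|X-U\|=O(\epsilon)$.

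Choose $\KK$-linear forms $l_i$ on $\Mat_2(\KK)$ dual to the $X_i$. Approximate them, once and for all, by forms $l_i'$ with coefficients in $\Cv(t)$. If the approximation is close enough and $\epsilon_0$ is small enough, then $\|f_i-l_i'(U)\|<1$.

Let $D_0\in\Cv[t]$ be a common denominator of the $l_i'$, with $\|D_0\|=1$. By \eqref{U}, $D_0l_i'(U)$ is a polynomial of degree at most $m+O(1)$. Its image in the residue field is $\overline{D_0}f_i$, which is therefore a polynomial of degree at most $m+O(1)$ too. Take for $D$ a nonzero multiple of $\overline{D_0}$ that lies in $\F_q[t]$.
\end{proof}

\begin{lemma}\label{dictionary}
With this notation:
\begin{enumerate}
\item $|\lambda(X)|=O(\epsilon\vartheta^m)$;
\item if $\lambda(X)=0$, then $-\log\epsilon=O(1+n)$;
\item a given $X$ is attached to at most two elements of the multiset $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Hecke case.} Evaluating \eqref{U} at $t=\theta$ gives $\iota(U)e_a\in\Cv e_{b'}$. The matrix $\iota(U)$ is invertible because $N\neq0$. So
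\[\iota(X)e_a=\nu e_{\pi(b')},\qquad0<|\nu|=O(\vartheta^m).\]
Hence $|\lambda(X)|=|\nu|\epsilon$, which proves (1) and shows that $\lambda(X)\neq0$. Moreover, $X$ determines $\pi(b')$, and so it determines $b'$, $U$ and $G$.

\emph{CM case.} We first show that $\iota(X)$, or equivalently $\iota(U)$, is not a scalar $c$. If it were, $\chi_\fo$ would have a double root. Then $q$ would be even and $\chi_\fo=T^2+d$, with $d\in A$ not a square. Writing $U^{(1)}=c+(t-\theta)U_1$ and squaring gives
\[d(t)=c^2+(t-\theta)^2U_1^2.\]
So the derivative of $d$ vanishes and $d$ is a square, a contradiction.

It follows that $P(T)=(T,1)\,\iota(X)\,e_T$ is a nonzero polynomial of degree at most $2$, with coefficients $O(\vartheta^m)$. Its discriminant, as a quadratic, equals $\mathrm{disc}(\chi_\fo)\in A$. Since $e_{\pi(b')}$ is an eigenvector of $\iota(X)$, we have
\[P(\pi(b'))=0,\qquad P(b)=\lambda(X).\]
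This proves (1) and (3). If $\lambda(X)=0$, then $P$ has two distinct roots at distance $\epsilon$. Its discriminant is then nonzero, and $q^{-n}\leq|\mathrm{disc}(\chi_\fo)|_v=O(\epsilon^2\vartheta^{2m})$. This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{single}}
Let $\Omega=\prod_{i\geq0}(1-z/\xi^{q^i})$. This function is entire, it satisfies $\Omega=(1-z/\xi)\Omega^{(1)}$, and $\Omega^{(1)}(\xi)\neq0$. Equation \eqref{frob} gives
\begin{equation}\label{entire}
\Omega X_i=(1-z/\xi)\,\Theta_b^{-1}(\Omega X_i)^{(1)}\Theta_a .
\end{equation}
The map $X\mapsto(1-z/\xi)\Theta_b^{-1}X\Theta_a$ is an endomorphism of the free $\Fb[z]$-module $\Mat_2(\Fb\otimes\mathcal R)$. It becomes bijective after inverting $z-\xi$, so its determinant has the form $c(z-\xi)^e$.

By \eqref{entire}, if $\Omega X_i$ converges for $|z|\leq r$, then it converges for $|z|\leq r^q$. Since $r_0>1$, it is entire. Let $\Psi$ be the column of all coordinates of all the $(\Omega X_i)^{(1)}$ in an $\F_q[z]$-basis of $\Mat_2(\mathcal R)$. By \eqref{entire}, it satisfies the hypotheses of Proposition \ref{measure}.

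By \eqref{eps} and Lemma \ref{dictionary}(2), we may assume that $\epsilon\leq\epsilon_0$ and $\lambda(X)\neq0$. By Lemma \ref{coords},
\[D(\theta)\,\Omega^{(1)}(\xi)\,\lambda(X)=\sum_ix_i(\theta)\,(b,1)\,(\Omega X_i)^{(1)}(\theta)\,e_a .\]
This is a linear form in $\Psi(\xi)$ whose coefficients lie in $K(a,b)$ and have height $O(1+n)$. Proposition \ref{measure} bounds $-\log|\lambda(X)|$ by a polynomial in $n$. Lemma \ref{dictionary}(1) and \eqref{eps} then give the result. \qed

\section{Local estimates: counting}

We now prove Proposition \ref{count}. As in \cite{Cha,SSTT}, it reduces to counting the representations of a number by a quadratic form in a thin region. We write the coordinates $x_i$ of Lemma \ref{coords} as elements of $A$, so that $V=F^s$.

\subsection{Two counting lemmas}
Call a binary quadratic form over a field \emph{admissible} if it is not a scalar multiple of the square of a linear form over that field. Equivalently, it is either anisotropic or a product of two independent linear forms. A form with nonzero discriminant is admissible.

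\begin{lemma}\label{conic}
Consider an affine conic over $F$ with coefficients of height $O(m)$ and admissible quadratic part. Suppose that it contains no line defined over $F$. Then it has at most $q^{o(m)}$ points in $A^2$ of degree $O(m)$, uniformly in the conic.
\end{lemma}

\begin{proof}
Move one such point to the origin and clear denominators. The equation becomes $Q_2(x)+L(x)=0$, with $Q_2$ quadratic and $L$ linear. Write a nonzero solution as $x=cx_0$ with $c\in A$ and $x_0$ primitive, so that
\[cQ_2(x_0)+L(x_0)=0.\]
Since the conic contains no line, $Q_2$ and $L$ have no common nonzero root in $F^2$. Hence $Q_2(x_0)\neq0$, the form $L$ is nonzero, and $x_0$ determines $x$. For the same reason the resultant of $Q_2$ and $L$ is nonzero. As $Q_2(x_0)$ divides $L(x_0)$ and $x_0$ is primitive, $Q_2(x_0)$ divides this resultant. By the divisor bound, it takes $q^{o(m)}$ values.

It remains to count the solutions of $Q_2(x_0)=d$ for $d\neq0$. If $Q_2$ factors over $F$, the divisor bound applies again. Otherwise, multiplying by the leading coefficient of $Q_2$ gives a norm equation in the ring of integers of a quadratic extension of $F$. There are $q^{o(m)}$ ideals of the given norm. Each has $O(m)$ generators of height $O(m)$, because a generator is determined up to a constant by its valuation at one infinite place.
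\end{proof}

\begin{lemma}\label{slice}
Let $s\leq4$ and let $\gamma=\sum\gamma_ix_i$ be a linear form on $F_w^s$, with $\gamma_1=1$ and $|\gamma_i|\leq1$. Let $k\leq m$ be a positive multiple of $\deg w$. There is a linear form $y=\sum y_ix_i$ over $A$, with $y_1\neq0$ and $\deg y_i\leq3k$, such that:
\begin{enumerate}
\item $|y_i/y_1-\gamma_i|\leq q^{-k}$ for all $i$;
\item $y$ takes $O(q^{m-k})$ values on the set of $x\in A^s$ with $\deg x_i\leq m+O(1)$ and $|\gamma(x)|\leq q^{-4k}\vartheta^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We impose at most $3k$ linear conditions on the $3k+1$ coefficients of $y_1$.

If $w=\infty$, we ask that each $y_1\gamma_i$ differ from its polynomial part $y_i$ by less than $q^{-k}$. Then (1) holds, and
\[y(x)=y_1\gamma(x)+\sum_i(y_i-y_1\gamma_i)x_i\]
has degree at most $m-k+O(1)$.

If $w=\fp$, let $\fp^e$ have degree $4k$. For $i\geq2$, we ask that the remainder $y_i$ of $y_1\gamma_i$ modulo $\fp^e$ have degree less than $3k$. Then (1) holds because $|y_1|_\fp\geq q^{-3k}$. Also $y(x)$ is a multiple of $\fp^e$ of degree at most $m+3k+O(1)$.
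\end{proof}

Extend $\lambda$ to an $F_w$-linear map $V_w=V\otimes_FF_w\to\Cv$, and let $W$ be its kernel. Any $F_w$-linear form $\gamma$ that vanishes on $W$ satisfies $|\gamma(X)|=O(|\lambda(X)|)$, since all norms on $V_w/W$ are equivalent.

Suppose that we have fixed such a form $\gamma\neq0$. After scaling it and reordering the coordinates, it is normalized as in Lemma \ref{slice}. Let $k$ be the largest multiple of $\deg w$ not exceeding $\eta n/(5(q+1))$, and let $n$ be large. By \eqref{eps} and Lemmas \ref{coords} and \ref{dictionary}(1), the elements $X$ attached to the points counted in Proposition \ref{count} satisfy the conditions of Lemma \ref{slice}(2). They therefore lie on $O(q^{m-k})$ affine hyperplanes $y=\mathrm{const}$, all of height $O(m)$.

Recall that $m=n/2+O(1)$. By Lemma \ref{dictionary}(3), it suffices to choose $\gamma$ so that each hyperplane contains at most $q^{m+o(m)}$ of these elements in the Hecke case, and at most $q^{o(m)}$ in the CM case.

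\subsection{The Hecke case}
If there is any point to count, then $\lambda\neq0$ by the proof of Lemma \ref{dictionary}. Choose any $\gamma\neq0$ vanishing on $W$. We count the solutions of $Q(x)=cN$ on one hyperplane, for each $c\in\F_q^\times$. Eliminating $x_1$, we use $x_2,\dots,x_s$ as coordinates.

The quadric $Q=cN$ contains no affine plane over $\Fb$. Indeed, multiplying such a plane by the inverse of one of its points would give a two-dimensional space of $2\times2$ matrices $X'$ with $\det(1+X')=1$. These would all be nilpotent, which is impossible. For $s\leq3$ the solutions therefore lie on a curve of degree at most two, and there are $O(q^m)$ of them.

Let $s=4$. Then $V$ spans $\Mat_2(\KK)$, so the polar form of $Q$ is nondegenerate. Its restriction to $y=0$ has rank $2$ or $3$, and it is nondegenerate on some plane defined over $\F_q$ in our coordinates. In rank $2$, take a coordinate plane not containing the radical. In rank $3$, the number $q$ is odd, and one of the planes $x_i=0$ or $x_i+x_{i'}=0$ will do. After a change of coordinates over $\F_q$, this plane is $x_4=0$. The equation then reads
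\[Q_2\bigl(x_2-l_2(x_4),\,x_3-l_3(x_4)\bigr)=P(x_4),\]
where $Q_2$ has nonzero discriminant, $l_2$ and $l_3$ are affine, and $\deg P\leq2$.

The polynomial $P$ is nonzero, because the quadric contains no plane. Its roots account for $O(q^m)$ solutions. Each of the other $O(q^m)$ values of $x_4$ gives a smooth conic, to which Lemma \ref{conic} applies. The total is at most $q^{m+o(m)}$.

\subsection{The CM case}
We may assume that singular moduli different from $\alpha$ accumulate at $\alpha$, since otherwise there is nothing to count for large $n$. Now $V$ is an $F$-algebra that contains a quadratic field $F(X)$, so $s=2$ or $s=4$. If $s=2$, then $\chi_\fo$ has at most two roots in $V$, and Lemma \ref{dictionary}(3) finishes the proof.

Let $s=4$. Then $V$ is a quaternion algebra over $F$, and $\iota$ induces an isomorphism $V\otimes_F\Cv\simeq\Mat_2(\Cv)$. The space $W$ is the stabilizer in $V_w$ of the line $\Cv e_b$, so it is a proper subalgebra. Let $V^0\subset V$ be the subspace of trace zero. Call a plane in $V^0$ or $V^0_w$ admissible if the restriction of $Q$ to it is admissible.

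\begin{lemma}\label{plane}
There is a hyperplane $\mathcal H\neq V^0_w$ of $V_w$ containing $W$, such that every plane of $V^0$ close enough to $\mathcal H\cap V^0_w$ is admissible.
\end{lemma}

\begin{proof}
\emph{Finite $w$.} The space $V^0_w$ is not a subalgebra, so some hyperplane $\mathcal H\neq V^0_w$ contains $W$. It is enough to show that $Q$ is anisotropic on $V$.

Singular moduli are integral, so $|b|\leq1$. Suppose that $X\in V$ has rank one. By \eqref{frob}, its row space is spanned by a row $\omega$ such that $\omega^{(1)}\Theta_b$ is proportional to $\omega$. This forces $\omega$ to be a multiple of $(f,1)$, where
\[f\,(f^{(1)}-b)=t-\theta .\]
Taking norms gives $\|f\|=1$. In the residue field $\overline\F_q(t)$, the left side has even degree if $\deg\overline f>0$ and degree at most $0$ otherwise. The right side has degree $1$, a contradiction.

\emph{Infinite $w$.} Take singular moduli tending to $\alpha$. By Lemmas \ref{coords} and \ref{dictionary}(1), the elements $X/t^m$ are bounded in $V_\infty$, and $\lambda(X/t^m)\to0$. Let $X_\infty\in W$ be a limit point. By \eqref{reduced}, its characteristic polynomial has absolute value at least $q^{-1}$ everywhere on $F_\infty$. So $F_\infty[X_\infty]$ is a quadratic field. It equals $W$, because $W$ is a proper subalgebra of $V_\infty$ containing it.

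We claim that $W\cap V^0_\infty$ lies in an admissible plane $\mathcal P\subset V^0_\infty$. If $W$ is inseparable, take $\mathcal P=W$. Otherwise $W\cap V^0_\infty$ is a line on which $Q$ is nonzero. For odd $q$, add to it an orthogonal non-isotropic vector of $V^0_\infty$. For even $q$, the line is $F_\infty\cdot1$, and we add an element of $V^0_\infty$ whose norm is not a square. Such an element exists, since the squares form a proper subfield while the polar form takes all values on $V^0_\infty$. The resulting plane is anisotropic.

Take a hyperplane $\mathcal H\neq V^0_\infty$ that contains $W+\mathcal P$. Then $\mathcal H\cap V^0_\infty=\mathcal P$. The scalar multiples of squares of linear forms make up a closed set over $F_\infty$, so the planes near $\mathcal P$ are admissible.
\end{proof}

Let $\gamma$ be an equation of $\mathcal H$. By Lemmas \ref{slice}(1) and \ref{plane}, the space $V^0\cap\ker y$ is an admissible plane for large $n$. The trace and the determinant of $X$ are prescribed by $\chi_\fo$. On each hyperplane $y=\mathrm{const}$, these conditions define a conic with admissible quadratic part. Using two of the $x_i$ as coordinates on its plane, we get coefficients of height $O(m)$.

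This conic contains no line $X'+FX''$ defined over $F$. Otherwise $X''$ would be a nonzero nilpotent with $\tr(X'X'')=0$. Then $V\simeq\Mat_2(F)$ and $X'$ would be triangular in a suitable basis, which contradicts the irreducibility of $\chi_\fo$. Lemma \ref{conic} now gives at most $q^{o(m)}$ points on each hyperplane. This completes the proof of Proposition \ref{count}. \qed

\end{document}
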